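\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\rD}{\mathrm D}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\be}{\mathbf e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\epsilon}

\title{Geodesics as sources of the linearized KP equation,\\ and time reversal of the conditioned KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two exact laws for the directed landscape seen from one point and conditioned on its heights at time $1$. Neither involves a large parameter or a particular conditioning event. First, the mean counting function of the Airy line ensemble solves the linearized KP equation, with a source given by the joint law of the geodesic location and length. Second, given the whole profile at time $1$, the past is trapped between two KPZ fixed points that run backward in a landscape independent of that profile. The two bounds agree wherever the backward geodesic ends well above the typical height, and there the original geodesics are competition interfaces. These laws answer two questions of Liu, Ma and Tripathi. They give a probabilistic proof of the identity between the conditioned geodesic and the upper tail field, and a joint construction of both objects. They also show that the KPZ fixed point from any bounded continuous initial condition appears, reversed in time and height, as a conditional limit of the narrow-wedge one.
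\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Let $\dL(x,s;y,t)$ be the directed landscape \cite{DOV}. The function
\[
h(x,t)=\dL(0,0;x,t),\qquad x\in\R,\ t>0,
\]
is the KPZ fixed point with narrow-wedge initial condition. For fixed $y$, let $\pi_y$ be the almost surely unique geodesic from $(0,0)$ to $(y,1)$. Its length up to time $t$ is $h(\pi_y(t),t)$.

The behavior of $h$ and $\pi_0$ given that $h(0,1)$ is near a large number $L$ has been studied in several scaling windows. At intermediate times the geodesic and the nearby heights have Gaussian limits \cite{Liu22b,LW,GHZ23}. In a window of size $L^{-3/2}$ in time and $L^{-1}$ in space around $(0,1)$, the heights converge to the upper tail field $\mathcal H^{\rm UT}$ of Liu and Zhang \cite{LZ}. In the same window, Liu, Ma and Tripathi \cite{LMT} computed the limiting joint density $\mathrm p$ of the geodesic length and location. Comparing two series of contour integrals, they found that
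\begin{equation}\label{eq:LMT}
\mathrm p(r,x;t)=-\rD\,\prob\big(\mathcal H^{\rm UT}(x,-t)\ge -r\big),
\qquad
\rD:=\partial_t\partial_r+\tfrac1{12}\partial_r^4+\tfrac14\partial_x^2 .
\end{equation}
The operator $\rD$ is the linear part of the KP equation that governs the one-point laws of the KPZ fixed point \cite{QR}. Two questions are raised in \cite[Section 1.3]{LMT}: whether \eqref{eq:LMT} has a probabilistic proof, and whether the conditioned geodesic can be read off from the upper tail field.

We answer both by proving laws for the directed landscape itself. For the first, let $N(x,t,r)$ be the number of lines at or above height $r$, at position $x$, in the Airy line ensemble whose top line is $h(\cdot,t)$. See Definition \ref{def:N}.

\begin{thm}\label{thm:KP}
Fix $y_1,\dots,y_m\in\R$, and let $F\in C^1(\R^m)$ be bounded with bounded gradient. Write $\Psi$ and $\Psi_j$ for the values of $F$ and $\partial_jF$ at $(h(y_1,1),\dots,h(y_m,1))$. Then, for every $\psi\in C_c^\infty(\R\times(0,1)\times\R)$,
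\begin{equation}\label{eq:KP}
\int \rD\psi(x,t,r)\,\E\big[\Psi\,N(x,t,r)\big]\rd x\rd t\rd r
=-\frac12\sum_{j=1}^m\E\left[\Psi_j\int_0^1\psi\big(\pi_{y_j}(t),t,h(\pi_{y_j}(t),t)\big)\rd t\right].
\end{equation}
\end{thm}

For constant $F$ this is the homogeneous equation $\rD\,\E N=0$. Reweighting the heights at time $1$ creates a source, and the source is carried by the geodesics. Let $p(\beta,\beta',x;t)$ be the joint density of the length of $\pi_0$ before time $t$, its length after time $t$, and $\pi_0(t)$. Liu \cite{Liu22a} expressed it as a locally uniformly convergent series.

\begin{cor}\label{cor:KP}
As distributions in $(x,t,r)\in\R\times(0,1)\times\R$, and for every $L\in\R$,
\begin{align}
p(r,L-r,x;t)&=-2\rD\,\E\big[N(x,t,r);\,h(0,1)\ge L\big],\label{eq:allL}\\
\int_\R p(r,\beta',x;t)\rd\beta'&=-2\rD\,\mathrm{Cov}\big(h(0,1),N(x,t,r)\big).\label{eq:cov}
\end{align}
\end{cor}

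Thus \eqref{eq:LMT} has an exact counterpart at every $L$. In the upper tail window only the top line is high enough to be counted, and the mean of $N$ reduces to a tail probability.

The second law describes the past of $h$ given the entire profile $h(\cdot,1)$. For a directed landscape $\hat\dL$, $0<t<1$ and $y_0\in\R$, put
\begin{equation}\label{eq:hhat}
\hat h(x,t)=\min_{y\in\R}\big\{h(y,1)-\hat\dL(x,t;y,1)\big\},\qquad
\hat h^\pm_{y_0}(x,t)=\min_{\pm(y-y_0)\ge0}\big\{h(y,1)-\hat\dL(x,t;y,1)\big\}.
\end{equation}
If $\hat\dL$ is independent of $h(\cdot,1)$, then $(x,s)\mapsto-\hat h(x,1-s)$ is an ordinary KPZ fixed point started from $-h(\cdot,1)$. Its competition interface from $y_0$ is the set $\{\hat h^+_{y_0}=\hat h^-_{y_0}\}$; see \cite{RV}. Throughout, $\ell(y)=\log^2(e+|y|)$.

\begin{thm}\label{thm:rev}
There are universal constants $C,c>0$ with the following property. On an extension of the probability space there are a directed landscape $\hat\dL$ independent of $h(\cdot,1)$, and a random variable $K\ge0$ with
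\begin{equation}\label{eq:K}
\prob\big(K>\theta\mid h(\cdot,1)\big)\le Ce^{-c\theta},\qquad\theta\ge0,
\end{equation}
such that almost surely the following hold for all $(x,t)\in\R\times(0,1)$.
\begin{enumerate}[(1)]
\item The height satisfies
\begin{equation}\label{eq:sandwich}
\hat h(x,t)\le h(x,t)\le\min_{y\in\R}\Big\{\max\big(h(y,1),\,K\ell(y)-y^2\big)-\hat\dL(x,t;y,1)\Big\}.
\end{equation}
\item For every rational $y_0$, we have $h(x,t)\ge\hat h^-_{y_0}(x,t)$ if $x\le\pi_{y_0}(t)$, and $h(x,t)\ge\hat h^+_{y_0}(x,t)$ if $x\ge\pi_{y_0}(t)$.
\end{enumerate}
\end{thm}

Call $(x,t)$ \emph{lifted} if some minimizer $y$ in the definition of $\hat h(x,t)$ satisfies $h(y,1)+y^2\ge K\ell(y)$. At a lifted point, \eqref{eq:sandwich} gives the exact equality $h=\hat h$. If a lifted point lies on $\pi_{y_0}$, part (2) then gives $\hat h^+_{y_0}=\hat h^-_{y_0}$ there. So in the lifted region the geodesics from the origin run along the competition interfaces of the backward process.

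\begin{rmk}
The law of $\hat\dL$ and the bound \eqref{eq:K} are unchanged by conditioning on any event of $h(\cdot,1)$, however rare. If the event is increasing, then Harris' inequality and \eqref{eq:DOV} below give $h(y,1)\ge-y^2-K'\ell(y)$ for all $y$, where $K'\ge0$ also has uniform exponential tails. Hence $0\le h-\hat h\le(K+K')\ell(y)$ in the whole strip, with $y$ the minimizer. The theorem is not sharp where the profile is far below $-y^2$, and we make no claim for other initial conditions.
\end{rmk}

Here is an application to events that are not monotone and that constrain a whole interval.

\begin{prop}\label{prop:any}
Let $f:\R\to\R$ be bounded and continuous, and let
\[
A_L=\big\{|h(y,1)-L+f(y)|\le L^{-1}\text{ for }|y|\le L,\quad h(y,1)\ge-y^2-|y|\text{ for }|y|\ge L\big\}.
\]
Then $\prob(A_L)>0$ for large $L$. Conditioned on $A_L$, the field $L-h(x,1-s)$ converges in law as $L\to\infty$, locally uniformly in $(x,s)\in\R\times(0,1)$, to the KPZ fixed point with initial condition $f$.
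\end{prop}

For $f=0$, the conditioned narrow-wedge solution therefore has Airy$_1$ fluctuations with the sign reversed.

\subsection{Definition of the counting function}

Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{PS02,CH}, and set $\cA^t_k(x)=t^{1/3}\cA_k(t^{-2/3}x)$. The line $\cA_1^t$ has the law of $h(\cdot,t)$.

\begin{defn}\label{def:N}
For $t\in(0,1)$, couple $\cA^t$ with $\dL$ so that $\cA^t_1=h(\cdot,t)$ and $\cA^t$ is independent of the landscape after time $t$. Set
\[
N(x,t,r)=\#\{k\ge1:\cA^t_k(x)\ge r\}.
\]
\end{defn}

Since $h(y,1)=\max_z\{\cA^t_1(z)+\dL(z,t;y,1)\}$, this determines the joint law of $N(\cdot,t,\cdot)$ and $h(\cdot,1)$ for each $t$. Nothing more is used. One such coupling is provided by the lengths of optimal families of disjoint paths \cite{DZ}.

\subsection{Relations to the upper tail field and to earlier work}

Let $\fb(y)=B(2y)-2|y|$, where $B$ is a standard two-sided Brownian motion. Let $\zeta$ be exponential with rate $2$, and let $\dL'$ be a directed landscape. Take the three to be independent. For $\tau<0$, define
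\[
U^\pm(x,\tau)=\min_{\pm y\ge0}\{\fb(y)-\dL'(x,\tau;y,0)\},\qquad U=\min(U^+,U^-).
\]
Write $Q_L=\prob(\,\cdot\mid h(0,1)\ge L)$ and
\[
H_L(x,\tau)=\sqrt L\,\big(h(x/L,1+\tau L^{-3/2})-L\big),\qquad X_L(\tau)=L\,\pi_0(1+\tau L^{-3/2}).
\]

\begin{prop}\label{prop:UT}
\begin{enumerate}[(1)]
\item For each $\tau<0$, the equation $U^+(x,\tau)=U^-(x,\tau)$ almost surely has a unique solution $x=X(\tau)$.
\item Under $Q_L$, the triple $(H_L(0,0),H_L,X_L)$ converges in law to $(\zeta,\zeta+U,X)$ as $L\to\infty$. The convergence is locally uniform on $\R\times(-\infty,0)$ for $H_L$, and finite-dimensional for $X_L$.
\item For every $\psi\in C_c^\infty(\R\times(-\infty,0)\times\R)$,
\[
\int\rD\psi(x,\tau,r)\,\prob\big(\zeta+U(x,\tau)\ge r\big)\rd x\rd\tau\rd r=-\int_{-\infty}^0\E\,\psi\big(X(\tau),\tau,U(X(\tau),\tau)\big)\rd\tau .
\]
\end{enumerate}
\end{prop}

By part (2), $\mathcal H^{\rm UT}$ at negative times has the law of $\zeta+U$. In words, it is a KPZ fixed point started from $B(2y)+2|y|$, reversed in time and height and shifted by $\zeta$. The conditioned geodesic is its competition interface. Comparison with \cite[Theorem 1.1 and Proposition 1.4(2)]{LMT} shows that $\mathrm p(\cdot,\cdot;t)$ is the density of $(-U(X(-t),-t),X(-t))$. Since $\rD$ is invariant under $(t,r)\mapsto(-t,-r)$, part (3) is the identity \eqref{eq:LMT}.

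The fluctuation results cited above condition on the height at one point. So do the recent works \cite{BCT,BT} on exponential last passage percolation and \cite{LLY} on the edge of the affected region. Except for \cite{GHZ23}, they rest on asymptotics of contour integrals. More general conditionings have been understood at the level of large deviations and limit shapes \cite{LT,DDV,DT}. There the limit shape is the backward entropy solution of Burgers' equation, as the Jensen--Varadhan theory \cite{Var} suggests. Theorem \ref{thm:rev} is an exact stochastic form of that picture.

The nearest relatives of Theorem \ref{thm:KP} are the identity between the height variance and the second class particle in stationary models \cite{PS04}, and the integration by parts formula of \cite{GQX}. It was observed in \cite[Remark 1.9]{LMT} that the formula for $p$ contains $2\rD$ applied to the integrand of the two-time distribution. Equation \eqref{eq:allL} is a probabilistic counterpart of that observation.

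\subsection{Main idea of the proof and structure of the paper}

We attach lower lines to exponential last passage percolation, giving every line its own noise. This is the push-block dynamics \cite{BF,Bor}, a lattice relative of the Gates--Westcott dynamics in \cite{PS02}. In this field each forward or backward step is a truncated exponential variable. The forward and backward laws mirror each other, which yields a linear four-point relation. Only the top line leaves an error term, and that term lives on the geodesics. The relation converges to \eqref{eq:KP}.

Going backward, the top line is a last passage process with independent weights until the second line blocks it. Going forward, the second line is dominated by a last passage process independent of the top line. These two facts give \eqref{eq:sandwich}. The backward weights are modeled on those of the stationary model \cite{BCS,Pim}, and the domination is a space-time version of the BK inequality for line ensembles \cite{GH,GHZ25}.

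Section \ref{sec:KP} constructs the field and proves Theorem \ref{thm:KP} and Corollary \ref{cor:KP}. Section \ref{sec:rev} proves Theorem \ref{thm:rev}. Section \ref{sec:props} proves the two propositions.

\section{Proof of Theorem \ref{thm:KP}}\label{sec:KP}

\subsection{Scaling and known results}

For $v=(i,j)\in\Z^2$, call $|v|=i+j$ the level of $v$. Let $e_1,e_2$ be the unit vectors and $\be=e_1+e_2$. Time $1$ will correspond to level $n$, and we set
\[
\eps=(8n)^{-1/3},\qquad x_v=2\eps^2(i-j),\qquad t_v=8\eps^3|v| .
\]
Given independent rate one exponential weights, let $T(u,v)$ be the largest total weight of an up-right path from $u$ to $v$. Its rescaling is $\eps(T(u,v)-2|v|+2|u|)$. The largest of $O(n^2)$ weights is $o(\eps^{-1})$ in probability, so it does not matter whether endpoints are counted. Besides the basic properties of $\dL$ from \cite{DOV}, we use the following results.

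\begin{enumerate}[(F1)]
\item \cite[Corollary 10.7]{DOV} For all $x,y$ and all $s<t$ in a given bounded interval,
\begin{equation}\label{eq:DOV}
\Big|\dL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le M\,\ell(|x|+|y|),\qquad\text{where }\prob(M>\theta)\le Ce^{-c\theta^{3/2}}.
\end{equation}
\item \cite{DV} The rescaled passage times converge in law to $\dL$, locally uniformly. Jointly, the geodesics between countably many fixed pairs of points converge uniformly to those of $\dL$. In particular, Harris' inequality passes to $h(\cdot,1)$.
\item \cite[Corollary 1.4 and Section 6]{DNV} Let $\lambda^{\rm RSK}(v)$ be the RSK shape of the weights in the rectangle with corners $\be$ and $v$. Let $v$ range over row $j$, where $16\eps^3j\to t>0$. Then $\eps(\lambda_k^{\rm RSK}(v)-2|v|)$, as a function of $k$ and $x_v$, converges in law to $\cA^t$, locally uniformly.
\item \cite{CH} Given the other lines and its own values outside an interval, $\cA_1$ on that interval is a Brownian bridge of variance $2$ conditioned to stay above $\cA_2$. It stochastically dominates the unconditioned bridge. Its increments on a compact interval are absolutely continuous with respect to Brownian motion of variance $2$.
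\end{enumerate}
The papers \cite{DV,DNV} use the row index as time. That convention differs from ours by the shear $t\mapsto t+4\eps x$, which disappears in the limit.

\subsection{A field of partitions}

Let $\omega_k(v)$, for $k\ge1$ and $v\in\Z^2$, be independent rate one exponential variables. Let $G^{(k)}(v)$ be the passage time from $\be$ to $v$ for the weights $\omega_k$, with both endpoints counted. Write $G=G^{(1)}$.

We define sequences $\lambda(v)=(\lambda_1(v)\ge\lambda_2(v)\ge\cdots\ge0)$ for $v\in\Z_{\ge0}^2$. On the axes, $\lambda(v)=0$. For $v\in\Z_{\ge1}^2$, put
\[
a_k(v)=\max\big(\lambda_k(v-e_1),\lambda_k(v-e_2)\big),\qquad b_k(v)=\min\big(\lambda_k(v-e_1),\lambda_k(v-e_2)\big),
\]
and
\begin{equation}\label{eq:rule}
\lambda_1(v)=a_1(v)+\omega_1(v),\qquad
\lambda_{k+1}(v)=a_{k+1}(v)+\Big(\omega_{k+1}(v)\bmod\big(b_k(v)-a_{k+1}(v)\big)\Big).
\end{equation}
A remainder modulo $0$ is defined to be $0$.

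Write $\kappa\prec\mu$ if $\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\cdots$. By induction, $\lambda(v-e_i)\prec\lambda(v)$ for $i=1,2$. In particular $a_{k+1}(v)\le\lambda_k(v-\be)\le b_k(v)$, so \eqref{eq:rule} makes sense. An exponential variable modulo $d>0$ has density proportional to $e^{-s}$ on $[0,d]$. Hence, given the two predecessors, $\lambda_{k+1}(v)$ has density proportional to $e^{-s}$ on $[a_{k+1}(v),b_k(v)]$.

Let $\|\mu\|=\sum_k\mu_k$, and set
\[
W(\kappa,\mu)=\mathbf 1_{\kappa\prec\mu}\,e^{-(\|\mu\|-\|\kappa\|)/2}.
\]
The sequence $\lambda(i,j)$ has $\min(i,j)$ positive parts. Densities below are with respect to Lebesgue measure on these parts.

\begin{lm}\label{lm:field}
\begin{enumerate}[(1)]
\item Along the down-right path that bounds a finite Young diagram, the values of $\lambda$ have joint density $\prod W(\lambda(u),\lambda(u'))$. The product is over the edges of the path, with $|u'|=|u|+1$. The field $\lambda^{\rm RSK}$ has the same law along this path.
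\item Given the values on all levels above $l$, the parts $\lambda_k(u)$ with $|u|=l$ are independent. Each has density proportional to $e^{s}$ on $[a_{k+1}(u+\be),b_k(u+\be)]$, or is $0$ if this interval is $\{0\}$.
\item $\lambda_1=G$, and $\lambda_k\le G^{(k)}$ for all $k$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) We add one box $v=(i,j)$ at a time. Write $\kappa,\mu,\nu,\lambda$ for the values at $v-\be$, $v-e_1$, $v-e_2$, $v$, and let $d=\min(i,j)$. The conditions $\kappa\prec\mu,\nu$ say that $\kappa_k\in[a_{k+1},b_k]$ for $k<d$. The conditions $\mu,\nu\prec\lambda$ say that $\lambda_1\ge a_1$ and $\lambda_{k+1}\in[a_{k+1},b_k]$ for $k<d$. Since $\sum_{k\le d}a_k+\sum_{k<d}b_k=\|\mu\|+\|\nu\|$,
\[
e^{-a_1}\prod_{k<d}\big(e^{-a_{k+1}}-e^{-b_k}\big)_+=e^{-\|\mu\|-\|\nu\|}\prod_{k<d}\big(e^{b_k}-e^{a_{k+1}}\big)_+ .
\]
This is the skew Cauchy identity
\[
Z:=\int W(\mu,\lambda)W(\nu,\lambda)\rd\lambda=\int W(\kappa,\mu)W(\kappa,\nu)\rd\kappa .
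\]
By \eqref{eq:rule}, the density of $\lambda$ given the old path is $W(\mu,\lambda)W(\nu,\lambda)/Z$. Multiplying the old path density by this and integrating out $\kappa$ gives the asserted density on the new path.

The RSK shapes obey the local rule $\lambda_1=a_1+\omega_1(v)$, $\lambda_{k+1}=a_{k+1}+b_k-\kappa_k$; see \cite{BBB}. Given the rest of the old path, the $\kappa_k$ are independent with densities proportional to $e^s$ on $[a_{k+1},b_k]$. Their reflections have densities proportional to $e^{-s}$, so the same induction applies.

(2) Apply (1) to the staircase with outer corners on level $l+1$ and inner corners on level $l$. Given level $l+1$, its density factorizes as claimed. The higher levels are functions of level $l+1$ and of weights independent of the staircase.

(3) We have $\lambda_k(v)\le a_k(v)+\omega_k(v)$, with equality for $k=1$. Now use induction on the level.
\end{proof}

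Put $r_k(v)=\eps(\lambda_k(v)-2|v|)$. Choose $z_j$ on level $n$ with $x_{z_j}\to y_j$, and let $\Gamma_j$ be the $\omega_1$-geodesic from $\be$ to $z_j$. Let $\Psi^\eps$ and $\Psi_j^\eps$ be the values of $F$ and $\partial_jF$ at $(r_1(z_1),\dots,r_1(z_m))$.

\begin{lm}\label{lm:conv}
Suppose $(x_v,t_v)\to(x,t)\in\R\times(0,1)$. Then $((r_k(v))_{k\ge1},\Psi^\eps)$ converges in law to $((\cA_k^t(x))_{k\ge1},\Psi)$. For fixed $r$, the count $\#\{k:r_k(v)\ge r\}$ has geometric tails, uniformly over small $\eps$ and over $(x_v,t_v)$ in a compact subset of $\R\times(0,1)$. Finally, with $q=\prob(h(x,t)\ge r)$,
\begin{equation}\label{eq:BK}
\prob\big(N(x,t,r)\ge k+1\mid h(\cdot,1)\big)\le q^k,\qquad k\ge1.
\end{equation}
\end{lm}

\begin{proof}
A finite piece of the row through $v$ is part of the boundary of a rectangle. By Lemma \ref{lm:field}(1) and (F3), the rescaled lines along this row converge to $\cA^t$. Take a subsequential limit jointly with the landscape built from $\omega_1$, using (F2). In the limit, $\cA^t_1=h(\cdot,t)$. Also $\cA^t$ is independent of the landscape after time $t$, because the lines on a row do not depend on the weights above it. This is the coupling of Definition \ref{def:N}, which proves the first claim.

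By Lemma \ref{lm:field}(3), $\lambda_{k+1}(v)\ge s$ forces $G^{(l)}(v)\ge s$ for $2\le l\le k+1$. These $k$ events are independent of each other and of $\omega_1$. Therefore
\[
\prob\big(r_{k+1}(v)\ge r\mid\omega_1\big)\le\prob\big(r_1(v)\ge r\big)^k .
\]
By (F2), and since the Tracy--Widom law has full support, $\prob(r_1(v)\ge r)$ stays away from $1$, uniformly on compact sets. This gives the tail bound. Multiplying the last display by $\Psi^\eps\ge0$ and passing to the limit gives \eqref{eq:BK}, since $F\geq 0$ and the points $y_j$ are arbitrary.
\end{proof}

\subsection{The four-point relation}

\begin{lm}\label{lm:four}
Let $\varphi\in C^1(\R)$ be bounded with bounded derivative, and vanish near $0$. For $v\in\Z_{\ge1}^2$ with $|v|\le n$,
\begin{multline}\label{eq:four}
\E\Big[\Psi^\eps\sum_{k\ge1}\Big((\varphi-\varphi')(\lambda_k(v))+(\varphi+\varphi')(\lambda_k(v-\be))-\varphi(\lambda_k(v-e_1))-\varphi(\lambda_k(v-e_2))\Big)\Big]\\
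=\eps\sum_{j=1}^m\E\Big[\Psi_j^\eps\,\mathbf 1_{v\in\Gamma_j}\Big(\varphi(G(v))-\varphi\big(G(v)-\omega_1(v)\big)\Big)\Big].
\end{multline}
\end{lm}

\begin{proof}
The sum over $k$ has finitely many nonzero terms. Fix $k\ge1$, write $[a,b]=[a_{k+1}(v),b_k(v)]$, and suppose $d=b-a>0$. Integration by parts gives
\[
\int_a^b(\varphi-\varphi')(s)\,e^{a-s}\rd s=\varphi(a)-e^{-d}\varphi(b),\qquad
\int_a^b(\varphi+\varphi')(s)\,e^{s-b}\rd s=\varphi(b)-e^{-d}\varphi(a).
\]
Both weights have total mass $1-e^{-d}$, and the two right sides add up to $(1-e^{-d})(\varphi(a)+\varphi(b))$.

The variable $\Psi^\eps$ is a function of $\omega_1$. So we can average over $\lambda_{k+1}(v)$ by \eqref{eq:rule}, given $\omega_1$ and level $|v|-1$. The variable $\Psi^\eps$ is also a function of level $n$. So we can average over $\lambda_k(v-\be)$ by Lemma \ref{lm:field}(2). Adding the two results gives
\[
\E\Big[\Psi^\eps\Big((\varphi-\varphi')(\lambda_{k+1}(v))+(\varphi+\varphi')(\lambda_k(v-\be))\Big)\Big]
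=\E\Big[\Psi^\eps\big(\varphi(a_{k+1}(v))+\varphi(b_k(v))\big)\Big].
\]
This is trivially true also when $d=0$. Moreover $\varphi(\lambda_k(v-e_1))+\varphi(\lambda_k(v-e_2))=\varphi(a_k(v))+\varphi(b_k(v))$. After summing over $k$, the left side of \eqref{eq:four} becomes
\begin{equation}\label{eq:rest}
\E\Big[\Psi^\eps\big(\varphi(G(v))-\varphi(a_1(v))-\varphi'(G(v))\big)\Big].
\end{equation}

Fix all weights except $w=\omega_1(v)$, and let $g(w)=\Psi^\eps\cdot(\varphi(a_1(v)+w)-\varphi(a_1(v)))$. This function is Lipschitz and $g(0)=0$, so $\int_0^\infty(g-g')e^{-w}\rd w=0$. Also $\partial_w\Psi^\eps=\eps\sum_j\Psi_j^\eps\mathbf 1_{v\in\Gamma_j}$ almost everywhere. Hence \eqref{eq:rest} equals the right side of \eqref{eq:four}.
\end{proof}

\subsection{Asymptotic analysis and the proof of \eqref{eq:KP}}

Let $\phi(x,t,r)=\int_{-\infty}^r\psi(x,t,r')\rd r'$. All derivatives of $\phi$ are bounded, and $\phi$ is supported in $S\times[-R,\infty)$ for some $R$ and some compact $S\subset\R\times(0,1)$. Apply Lemma \ref{lm:four} at each $v$ to
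\[
\varphi_v(s)=\phi\big(x_v,\ t_v-8\eps^3,\ \eps(s-2|v|+2)\big),
\]
and sum over $v$. For small $\eps$, only $O(\eps^{-5})$ vertices contribute. They are far from the axes and from level $n$, and each $\varphi_v$ vanishes near $0$.

\medskip\noindent\emph{The left side.} After shifting the summation variable, the function evaluated at $\lambda_k(v)$ is
\[
\varphi_v-\varphi_v'+\varphi_{v+\be}+\varphi'_{v+\be}-\varphi_{v+e_1}-\varphi_{v+e_2}.
\]
Put $A=2\eps\partial_r-8\eps^3\partial_t$, and interpret exponentials of derivatives as translations. The value of this function at $\lambda_k(v)$ is the value at $(x_v,t_v,r_k(v))$ of
\[
\big(2\cosh A-2\eps\partial_r\sinh A-2\cosh(2\eps^2\partial_x)\big)\phi .
\]
Up to errors $O(\eps^5)$, Taylor's formula gives
\begin{align*}
2\cosh A&=2+4\eps^2\partial_r^2+\eps^4\big(\tfrac43\partial_r^4-32\,\partial_r\partial_t\big),\\
2\eps\partial_r\sinh A&=4\eps^2\partial_r^2+\eps^4\big(\tfrac83\partial_r^4-16\,\partial_r\partial_t\big),\\
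2\cosh(2\eps^2\partial_x)&=2+4\eps^4\partial_x^2 .
\end{align*}
The combination is $-16\eps^4\,\rD\phi+O(\eps^5)$. The error vanishes unless $r_k(v)\ge-R-1$, and by Lemma \ref{lm:conv} the mean number of such $k$ is bounded. So $-2\eps$ times the summed left side equals
\[
32\eps^5\sum_v\E\Big[\Psi^\eps\sum_k\rD\phi(x_v,t_v,r_k(v))\Big]+O(\eps).
\]
The lattice of points $(x_v,t_v)$ has cells of area $32\eps^5$. By the convergence and the tail bound in Lemma \ref{lm:conv}, this Riemann sum tends to
\[
\int\E\Big[\Psi\sum_k\rD\phi(x,t,\cA^t_k(x))\Big]\rd x\rd t .
\]
Since $\sum_k\rD\phi(x,t,\cA_k^t(x))=\int\rD\psi(x,t,r)N(x,t,r)\rd r$, the limit is the left side of \eqref{eq:KP}.

\medskip\noindent\emph{The right side.} By the mean value theorem, $-2\eps$ times the summed right side equals
\[
-\frac12\sum_j\E\Big[\Psi_j^\eps\sum_{v\in\Gamma_j}4\eps^3\omega_1(v)\,\psi(x_v,t_v-8\eps^3,\tilde r_v)\Big],
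\qquad|\tilde r_v-r_1(v)|\le\eps(\omega_1(v)+2).
\]
The masses $4\eps^3\omega_1$ along $\Gamma_j$, up to and including $v$, add up to
\[
4\eps^3G(v)=t_v+4\eps^2r_1(v).
\]
So, as a measure in the time variable, they converge to Lebesgue measure. By (F2), the inner sum converges in law to $\int_0^1\psi(\pi_{y_j}(t),t,h(\pi_{y_j}(t),t))\rd t$, jointly with $\Psi_j^\eps$.

The inner sum is at most $C\eps^3G(z_j)$ in absolute value. A union bound over at most $2^n$ paths gives $\E\,G(z_j)^2\le Cn^2$, so it is bounded in $L^2$. The expectations therefore converge to the right side of \eqref{eq:KP}. This proves Theorem \ref{thm:KP}. \qed

\begin{proof}[Proof of Corollary \ref{cor:KP}]
Take $m=1$, $y_1=0$ and $F(s)=\int_{-\infty}^sg(L)\rd L$ with $g\in C_c(\R)$. Then \eqref{eq:KP} is \eqref{eq:allL} tested against $\psi$ and integrated against $g(L)\rd L$. After testing against $\psi$, both sides of \eqref{eq:allL} are continuous in $L$, so they agree for every $L$.

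For \eqref{eq:cov}, take $F(s)=R\arctan(s/R)$ and let $R\to\infty$. Dominated convergence applies by \eqref{eq:BK}. Then use $\rD\,\E N=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rev}}\label{sec:rev}

\subsection{Backward weights}

For $u\in\Z_{\ge1}^2$ with $|u|<n$, put
\[
\xi(u)=\min\big(G(u+e_1),G(u+e_2)\big)-G(u),\qquad d(u)=b_1(u+\be)-a_2(u+\be)>0 .
\]
By Lemma \ref{lm:field}(2), given the levels above $|u|$, the variables $\xi(u)$ on one level are independent with densities proportional to $e^{-s}$ on $[0,d(u)]$.

Given the field $\lambda$, sample independent integers $J(u)\ge0$ with $\prob(J(u)\ge l\mid\lambda)=e^{-l\,d(u)}$, and set
\[
\hat\omega(u)=\xi(u)+d(u)J(u).
\]
Condition on the values of $\lambda$ and $J$ on the levels above $|u|$. Then the $\hat\omega(u)$ on level $|u|$ are independent rate one exponentials. The conditioning determines $\hat\omega$ on all higher levels. By downward induction, the weights $\hat\omega$ are independent exponentials and are independent of $(G(z))_{|z|=n}$.

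Complete $\hat\omega$ to $\Z^2$ with fresh independent weights. Let $\hat T(u,z)$ be its passage time, counting $u$ but not $z$. The \emph{dual path} from $u$ steps repeatedly to whichever of its two successors has the smaller value of $G$, and stops on level $n$.

\begin{lm}\label{lm:disc}
Almost surely the following hold for all $u\in\Z_{\ge1}^2$ with $|u|<n$.
\begin{enumerate}[(1)]
\item If the dual path from $u$ ends at $z^*$, then $G(u)\ge G(z^*)-\hat T(u,z^*)$.
\item Let $\Gamma$ be the $\omega_1$-geodesic from $\be$ to a vertex $z$ on level $n$, and let $\Gamma(l)$ be its vertex on level $l$. If $x_u<x_{\Gamma(|u|+1)}$, then $x_{z^*}\le x_z$. The same holds with both inequalities reversed.
\item Let $z\ge u$ be on level $n$, and let $\gamma$ be the $\hat\omega$-geodesic from $u$ to $z$. Then
\begin{equation}\label{eq:upper}
G(u)+\hat T(u,z)\le\max\Big\{G(z),\ \max_{u'\in\gamma\setminus\{z\}}\big[G^{(2)}(u'+\be)+\hat\omega(u')+\hat T(u',z)\big]\Big\}.
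\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
(1) Along the dual path, $G$ increases by $\xi\le\hat\omega$ at each step.

(2) Let $u_l$ be the vertex of the dual path on level $l$. The integer $\delta_l=(x_{\Gamma(l+1)}-x_{u_l})/(2\eps^2)$ is odd, starts positive, and changes by at most $2$ per step. It can become negative only if
\[
\Gamma(l+1)=u_{l+1}=u_l+e_1\quad\text{and}\quad\Gamma(l+2)=u_l+\be .
\]
In that case $G(u_l+e_1)>G(u_l+e_2)$, because $\Gamma$ is a geodesic. But the dual step requires the opposite inequality. Hence $\delta_{n-1}\ge1$, which gives $x_{z^*}\le x_z$. The other case is symmetric.

(3) If $J(u)=0$, then $G(u)+\hat\omega(u)\le G(u+e_i)$ for $i=1,2$. If $J(u)\ge1$, then $\hat\omega(u)\ge d(u)$, and Lemma \ref{lm:field}(3) gives
\[
G(u)\le b_1(u+\be)=a_2(u+\be)+d(u)\le G^{(2)}(u+\be)+\hat\omega(u).
\]
In both cases, for $i=1,2$,
\[
G(u)+\hat\omega(u)\le\max\big\{G(u+e_i),\ G^{(2)}(u+\be)+2\hat\omega(u)\big\}.
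\]
Iterating this along $\gamma$ gives \eqref{eq:upper}.
\end{proof}

\subsection{The scaling limit}

Apply (F2) separately to the three arrays $\omega_1$, $\hat\omega$ and $\omega_2$, including their geodesics between rational points. Each converges in law, so the triple is tight. Choose a subsequential limit $(\dL,\hat\dL,\dL^\circ)$ and realize the convergence almost surely. We may also assume that $\eps\max\hat\omega(u)\to0$, the maximum being over $u\in\Z_{\geq1}^2$ with $|u|<n$.

All three limits are directed landscapes. Independence is preserved under weak limits. So $\hat\dL$ is independent of $h(\cdot,1)$, and $\dL^\circ$ is independent of $\dL$. We need nothing about the joint law of $\hat\dL$ and $\dL^\circ$. Write $h^\circ(x,t)=\dL^\circ(0,0;x,t)$.

By \eqref{eq:DOV}, the function minimized in \eqref{eq:hhat} grows quadratically in $y$, locally uniformly in $(x,t)\in\R\times(0,1)$. The minima are therefore attained and are continuous in $(x,t)$.

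\medskip\noindent\emph{The lower bounds.} Let $x,t,y_0$ be rational with $x<\pi_{y_0}(t)$. The point $\pi_y(t)$ maximizes $w\mapsto h(w,t)+\dL(w,t;y,1)$, so \eqref{eq:DOV} gives $\pi_y(t)/y\to t$ as $y\to-\infty$ through the rationals. Choose a rational $y'<y_0$ with $\pi_{y'}(t)<x$.

Take lattice points $u$ with $(x_u,t_u)\to(x,t)$. For small $\eps$, they lie strictly between the lattice geodesics that approximate $\pi_{y'}$ and $\pi_{y_0}$. By Lemma \ref{lm:disc}(2), the endpoints $x_{z^*}$ of their dual paths have a limit point $y\in[y',y_0]$. Lemma \ref{lm:disc}(1) then gives
\[
h(x,t)\ge h(y,1)-\hat\dL(x,t;y,1)\ge\hat h^-_{y_0}(x,t).
\]
By continuity this holds whenever $x\le\pi_{y_0}(t)$. The other side is symmetric. This proves part (2) of the theorem, and with it the lower bound in \eqref{eq:sandwich}.

\medskip\noindent\emph{The upper bound.} Let $x,t,y$ be rational. Apply \eqref{eq:upper} to lattice points $u,z$ approximating $(x,t)$ and $(y,1)$, subtract $2n$, and multiply by $\eps$. The rescaled paths $\gamma$ converge to the $\hat\dL$-geodesic. Along a subsequence, the maximizing vertex $u'$ thus converges to a point $(w,s)$ on that geodesic, with $t\le s\le1$.

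If $s<1$, the rescaled bracket in \eqref{eq:upper} converges to $h^\circ(w,s)+\hat\dL(w,s;y,1)$. If $s=1$, then $w=y$. In this case the rescaling of $\hat T(u',z)=\hat T(u,z)-\hat T(u,u')$ tends to $0$, and the bracket converges to $h^\circ(y,1)$. Therefore
\begin{equation}\label{eq:Xi}
h(x,t)+\hat\dL(x,t;y,1)\le\max\Big\{h(y,1),\ h^\circ(y,1),\ \sup_{w\in\R,\,0<s<1}\big[h^\circ(w,s)+\hat\dL(w,s;y,1)\big]\Big\}.
\end{equation}

Let $M^\circ$ and $\hat M$ be the smallest constants in \eqref{eq:DOV} for $\dL^\circ$ and $\hat\dL$ on the time interval $[0,1]$. Put $M=M^\circ+\hat M$ and $\rho=|w-sy|$. We have
\[
\frac{w^2}s+\frac{(y-w)^2}{1-s}=y^2+\frac{\rho^2}{s(1-s)}\ge y^2+4\rho^2,\qquad
\ell(|w|+|y|)\le\ell(\rho+2|y|)\le C\big(\ell(y)+\rho^{1/2}\big).
\]
By Young's inequality, $CM\rho^{1/2}-4\rho^2\le C'M^{4/3}$. So the last two entries of the maximum in \eqref{eq:Xi} are at most $K\ell(y)-y^2$, where $K=C''(1+M)^{4/3}$.

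Each of $M^\circ$ and $\hat M$ is independent of $h(\cdot,1)$, so a union bound gives \eqref{eq:K}. The resulting inequality
\[
h(x,t)\le\max\big(h(y,1),K\ell(y)-y^2\big)-\hat\dL(x,t;y,1)
\]
extends from rational to all $x,t,y$ by continuity. This proves Theorem \ref{thm:rev}. \qed

\section{Proofs of Propositions \ref{prop:any} and \ref{prop:UT}}\label{sec:props}

In this section, ``with high probability'' means with probability tending to $1$ as $L\to\infty$.

\subsection{Proof of Proposition \ref{prop:any}}

View $h(\cdot,1)$ as the top line of $\cA$. By \eqref{eq:DOV}, with high probability $\cA_2\le L/2$ everywhere and $\cA_1(y)>-y^2-|y|$ for $|y|\ge L+1$. On this event, resample $\cA_1$ on $(-L-1,L+1)$ by (F4). For large $L$, a nonempty open set of bridge paths stays above $\cA_2$ and realizes $A_L$. Hence $\prob(A_L)>0$.

Now condition on $A_L$, and let $(x,t)$ range over a compact subset of $\R\times(0,1)$. On this set $1/(1-t)\ge1+c$ for some $c>0$. Apply \eqref{eq:DOV} to $\hat\dL$. With high probability, the function minimized in \eqref{eq:hhat} exceeds $cL^2/2$ for $|y|\ge L$ and is below $2L$ at $y=0$. So all minimizers lie in $[-L,L]$.

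On that interval $h(y,1)\ge L-\|f\|_\infty-1$, which exceeds $K\ell(L)$ with high probability by \eqref{eq:K}. Every point of the compact set is then lifted, and
\[
\Big|L-h(x,t)-\max_{|y|\le L}\big\{f(y)+\hat\dL(x,t;y,1)\big\}\Big|\le L^{-1}.
\]
With high probability the restriction $|y|\le L$ can be dropped. Under the conditioning $\hat\dL$ is still a directed landscape, so its time reversal symmetry finishes the proof. \qed

\subsection{Convergence of the conditioned field and geodesic}

\begin{proof}[Proof of Proposition \ref{prop:UT}(1)]
By the quadrangle inequality for $\dL'$, the continuous function $x\mapsto U^-(x,\tau)-U^+(x,\tau)$ is nondecreasing. By \eqref{eq:DOV} and the linear growth of $\fb$, it tends to $\pm\infty$ as $x\to\pm\infty$. Its zero set is thus a nonempty interval.

For fixed $x$, the increments of $y\mapsto\fb(y)-\dL'(x,\tau;y,0)$ are locally absolutely continuous with respect to a Brownian motion, by (F4). Its minima over the two half-lines therefore differ almost surely. So the interval contains no rational number, and is a single point.
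\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:UT}(2)]
We work under $Q_L$ with the coupling of Theorem \ref{thm:rev}. Put $\zeta_L=H_L(0,0)$ and $\fb_L=H_L(\cdot,0)-\zeta_L$. From \cite{LZ} we use only that $\zeta_L\to\zeta$ and $\fb_L(y)\to\fb(y)$ in law for each $y$. By scale invariance,
\[
\dL_L'(x,\tau;y,0)=\sqrt L\,\hat\dL(x/L,1+\tau L^{-3/2};y/L,1)
\]
has the law of a directed landscape. It is independent of $h(\cdot,1)$. Define $U_L^\pm$ from $\fb_L$ and $\dL_L'$ in the same way as $U^\pm$.

\emph{Step 1: the profile.} By Harris' inequality and \eqref{eq:DOV}, with high probability
\[
h(\pm\sqrt L,1)\ge-L-\sqrt L,\qquad h(w,1)\ge-2w^2-L\ \text{ for all }w .
\]
Also $h(0,1)\le L+1$ with high probability. In particular,
\begin{equation}\label{eq:far}
\fb_L(y)\ge-5L^{-3/2}y^2,\qquad|y|\ge L^{3/2}.
\end{equation}
Apply (F4) on $(-\sqrt L,0)$ and on $(0,\sqrt L)$. The conditioning event is determined by the values outside these intervals. We obtain two independent Brownian bridges of variance $2$ from $0$ to $0$, on $[-L^{3/2},0]$ and $[0,L^{3/2}]$, that are independent of $\zeta_L$. Their concatenation $B_L$ satisfies, with high probability,
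\begin{equation}\label{eq:near}
\fb_L(y)\ge\beta_L(y):=B_L(y)-(2+2L^{-1/2})|y|,\qquad|y|\le L^{3/2}.
\end{equation}
Sample $B_L$ conditionally independently of $\hat\dL$ given $h(\cdot,1)$. Then $\zeta_L$, $\beta_L$ and $\dL'_L$ are independent.

The process $\beta_L$ converges in law to $\fb$, locally uniformly, and $\sup_y|\beta_L(y)|/(1+|y|)$ is tight. For fixed $y$, the variables $\fb_L(y)$ and $\beta_L(y)$ are ordered with high probability and have the same limit law. Hence their difference tends to $0$ in probability.

\emph{Step 2: the field.} Pass to a subsequence and use a Skorokhod representation. We may assume that, almost surely:
\begin{itemize}
\item $(\zeta_L,\beta_L,\dL_L')\to(\zeta,\fb,\dL')$, and $\fb_L(y)\to\fb(y)$ for every rational $y$;
\item \eqref{eq:far} and \eqref{eq:near} hold for large $L$;
\item $K$, the supremum above, and the constants in \eqref{eq:DOV} for $\dL'_L$ stay bounded.
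\end{itemize}
For $(x,\tau)$ in a compact set, these facts give $\fb_L(y)-\dL'_L(x,\tau;y,0)\ge cy^2-C$ for all $y$ and all large $L$, with $c,C>0$ independent of $L$. Together with \eqref{eq:near}, this yields
\begin{equation}\label{eq:liminf}
\liminf_L U_L^\pm\ge U^\pm\qquad\text{locally uniformly}.
\end{equation}
The lower bound in \eqref{eq:sandwich} now gives $\liminf H_L\ge\zeta+U$.

For rational $y$, we have $h(y/L,1)=L+o(1)>K\ell(y/L)$ for large $L$. The upper bound in \eqref{eq:sandwich} then gives
\[
H_L(x,\tau)\le\zeta_L+\fb_L(y)-\dL'_L(x,\tau;y,0).
\]
On a compact set, finitely many rational $y$ suffice to approximate the minimum defining $U$ to any accuracy. Hence $H_L\to\zeta+U$ locally uniformly.

\emph{Step 3: the geodesic.} Fix $\tau$ and let $x>X(\tau)$. Then $U^-(x,\tau)>U(x,\tau)$. By Step 2 and \eqref{eq:liminf}, for large $L$,
\[
H_L(x,\tau)<\zeta_L+U_L^-(x,\tau).
\]
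Theorem \ref{thm:rev}(2) with $y_0=0$ then forces $X_L(\tau)<x$. The case $x<X(\tau)$ is symmetric, so $X_L(\tau)\to X(\tau)$. The limit law does not depend on the subsequence, which completes the proof.
\end{proof}

\subsection{The identity for the upper tail field}

\begin{proof}[Proof of Proposition \ref{prop:UT}(3)]
Let $F_\delta$ be a nondecreasing $C^1$ function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Apply Theorem \ref{thm:KP} with $m=1$ and $y_1=0$ to
\[
F(s)=F_\delta\big(\sqrt L(s-L)\big),\qquad
\psi_L(x,t,r)=\psi\big(Lx,\ L^{3/2}(t-1),\ \sqrt L(r-L)\big).
\]
After the change of variables, each side of \eqref{eq:KP} carries a factor $L^{-1}$. Cancel it and divide by $\prob(h(0,1)\ge L)$. Since $F$ and $F'$ vanish below $L$, both expectations become expectations under $Q_L$.

On the support of $\psi_L$ we have $r=L+o(1)$, so the probability $q$ in \eqref{eq:BK} tends to $0$ uniformly. Replacing $N(x,t,r)$ by $\mathbf 1_{h(x,t)\ge r}$ therefore changes the conditional expectation by at most $q/(1-q)\to0$. By part (2) and bounded convergence, the limit $L\to\infty$ gives
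\[
\int\rD\psi\cdot\E\big[F_\delta(\zeta)\,\mathbf 1_{\zeta+U(x,\tau)\ge r}\big]\rd x\rd\tau\rd r
=-\frac12\int_{-\infty}^0\E\Big[F_\delta'(\zeta)\,\psi\big(X(\tau),\tau,\zeta+U(X(\tau),\tau)\big)\Big]\rd\tau .
\]
Now let $\delta\to0$. The variable $\zeta$ is independent of $(U,X)$, and its density at $0+$ equals $2$. This cancels the factor $\frac12$ and proves part (3).
\end{proof}

\end{document}
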